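\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Loop-erased random walks from charge density waves: an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fedorenko, Le Doussal and Wiese conjectured that the field theory of charge density waves at depinning describes the loop-erased random walk (LERW). We prove this on the lattice, without perturbation theory, for Gaussian disorder with a parabolic correlator, the family that contains the fixed point of the functional renormalization group. At any driving velocity, all moments of the velocity field are given by a weak form of Wilson's algorithm. In every dimension and at every disorder strength, the relaxation time equals the mean length of the ordinary LERW up to explicit constant factors. The dynamic exponent is therefore the LERW dimension in $d=2,3$, and the logarithmic exponent $1/3$ follows in $d=4$. In a regularized model we also compute the linearized flow of the correlator. It is triangular, and its eigenvalues are non-intersection probabilities of loop-erased walks.
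\end{abstract}

Removing the loops of a random walk in the order in which they close produces the loop-erased random walk (LERW) \cite{lawler80}. It has the law of a branch of the uniform spanning tree (UST), which can be grown from such walks by Wilson's algorithm \cite{wilson96}. A LERW of diameter $r$ has about $r^{z}$ steps. In $d=2$ one has $z=\frac54$ \cite{kenyon}. In $d=3$ the exponent exists \cite{shiraishi}, obeys $\frac32\le z\le\frac53$ \cite{cai,lawler99}, and is measured as $1.62400(5)$ \cite{wilson10}. In $d=4$ the fraction of $n$ steps that survive is of order $(\ln n)^{-1/3}$ \cite{lawler95,lsw}.

Fedorenko, Le Doussal and Wiese \cite{flw} conjectured that $z$ is also the dynamic exponent of a charge density wave (CDW) at depinning, as computed by the functional renormalization group (FRG) \cite{ldwc}. Their argument passed through a sandpile automaton \cite{nm} and was not rigorous. Its two-loop prediction in $d=4$ was supported by simulations \cite{grassberger}. Wiese and Fedorenko \cite{wf} later related both problems to $\phi^4$ theory with $N=-2$ components, which led to a six-loop estimate of $z$ \cite{kw}. Exact lattice field theories for the LERW itself were given in \cite{hs,sw}. On the CDW side, Ref.~\cite{wf} matches the coupling by a supersymmetry argument for the statics, and the dynamic exponent by an expansion in diagrams. It relies on the renormalization group for independence of the bare coupling, and it does not give the dynamic correlation function.

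Here we solve the CDW equation of motion directly. We obtain all velocity correlations, prove the conjectured equality of exponents in fixed dimension, and extend the correspondence to the stability spectrum of the FRG fixed point. The disorder has the parabolic correlator singled out in \cite{flw}; other correlators are treated only to first order. For a Brownian force that is not periodic an exact solution was known \cite{dlw}, but there the friction is not renormalized and no loops are erased.

We first define the model and state the results. On a torus in $\mathbb Z^d$ of side at least $3$, let $A=-\nabla^2+m^2$ with $m>0$, and let $\alpha=2d+m^2$ be its diagonal entry. With unit bare friction the equation of motion is
\begin{equation}\label{eom}
\dot u_x+(Au)_x=f_x(t)+F_x(u_x).
\end{equation}
The forces $F_x$ are independent centered Gaussian functions of period $1$, with $\overline{F_x(u)F_x(u')}=\Delta(u-u')$ and
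\begin{equation}\label{parabola}
\Delta(u)=\frac g2\Big[\frac16-u(1-u)\Big],\qquad 0\le u\le1,\quad g>0 .
\end{equation}
Adding a positive constant to $\Delta$ shifts each $u_x$ by a random constant and does not affect the law of the velocities. The drive is any $C^1$ function with $\dot f_x>0$ and $f_x(t+T)=f_x(t)+m^2$. The usual choice is $f_x=m^2w$ with $w=t/T$. Then $T\to\infty$ is the depinning limit, with infrared cutoff $1/m$. The \emph{sliding state} is the solution with $u(t+T)=u(t)+1$. We show below that it exists and is unique.

The solution is expressed through the following process. Start $n$ walkers, one after the other, at sites $y_1,\dots,y_n$. Each jumps at unit rate across each bond and is killed at rate $m^2$. Let $L_x$ be the time spent at $x$ by all pieces of path retained so far. At rate $gL_x$, a walker at $x$ selects one of these retained instants uniformly. If the instant lies on its own path, the loop since then is erased. If it lies on an earlier path, the walker merges with that path and stops. A killed walker leaves a root. A root at $x$ receives an independent time with density $\dot f_x/m^2$ on $[0,T)$. Let $\theta_c$ be the time of the root reached from $y_c$, plus the retained duration of the path leading to it, modulo $T$. Our first result is the identity of measures
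\begin{equation}\label{main1}
\overline{\dot u_{y_1}(t_1)\cdots\dot u_{y_n}(t_n)}\;dt_1\cdots dt_n
=\mathrm{Prob}\,(\theta_1\in dt_1,\dots,\theta_n\in dt_n).
\end{equation}

For $n=1$ it reads
\begin{equation}\label{response}
\overline{\dot u_y(t)}=\sum_x\int_0^\infty ds\,R(y,x;s)\,\dot f_x(t-s),
\end{equation}
where $m^2R$ is the joint law of the end point and the retained duration $\tau$ of a single walker. The mean response is exactly linear, and $R$ does not depend on $T$. Any frequency $\omega$ is a harmonic of arbitrarily long periods, so $R$ is the response function at depinning. At zero momentum its Fourier transform is $m^{-2}\E e^{-i\omega\tau}=[m^2+i\omega\eta_m+O(\omega^2)]^{-1}$. The renormalized friction is thus $\eta_m=m^2\E\tau$, and the dynamic exponent is defined by $\eta_m\sim m^{2-z}$.

Let $\ell$ be the number of sites in the ordinary loop erasure of the same killed walk. Our second result is that, for all $d$, $g$, $m$ and all torus sizes,
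\begin{equation}\label{main2}
e^{-\alpha\sqrt{2/g}}\;\le\;\sqrt{\frac{2g}{\pi}}\;\frac{\eta_m}{m^2\,\E\ell}\;\le\;e^{2\alpha\sqrt{2/g}} .
\end{equation}
Taking the infinite-volume limit and then $m\to0$, we shall deduce for every $g>0$ that
\begin{equation}\label{exponents}
\eta_m=m^{2-z_{\rm LERW}+o(1)}\quad(d=2,3),\qquad
\eta_m\asymp\big(\ln\tfrac1m\big)^{-1/3}\quad(d=4).
\end{equation}
Here $\asymp$ means equality up to constant factors. This is the conjecture of \cite{flw} for the correlator (\ref{parabola}).

To state the third result, let $W_k$ be the probability that $k$ walkers started at the same site all reach different roots. The renormalized correlator is defined in the depinning limit by \cite{measure}
\begin{equation}\label{Deltam}
\Delta_m(0)-\Delta_m(w)=\frac{m^4}2\sum_y\mathrm{Cov}\big(u_0(w)-u_0(0),\,u_y(w)-u_y(0)\big).
\end{equation}
We shall find that
\begin{equation}\label{couplings}
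\eta_m=W_2,\qquad \Delta_m(0)-\Delta_m(w)=\frac{gW_3}2\,w(1-w)\quad(0\le w\le1).
\end{equation}
Now add to $\Delta$ a small perturbation which is a polynomial on $[0,1]$. In the regularization introduced next, the first-order change of $\Delta_m$ is given, up to affine functions of $w$, by the linear map
\begin{equation}\label{main3}
u^p\;\longmapsto\;W_{p+2}\,w^p+\sum_{q<p}c_{pq}\,w^q,\qquad 0\le c_{pq}\le\binom pq W_{q+2}.
\end{equation}

We begin the proof of (\ref{main1}) by replacing the Gaussian force with many weak impurities. Place $M$ of them at each site. Impurity $i$ sits at $x_i$ and has an independent uniform phase $\gamma_i$. Put
\begin{equation}\label{saw}
F^M_x(u)=a\sum_{i:\,x_i=x}\Big(\tfrac12-(u-\gamma_i)+\lfloor u-\gamma_i\rfloor\Big),\qquad a=\sqrt{g/M}.
\end{equation}
Such piecewise linear forces are a standard model of pinning, see e.g.\ \cite{km}. The correlator of (\ref{saw}) is (\ref{parabola}) for every $M$. We write
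\[
\kappa=Ma,\qquad\Gamma=(A+\kappa)^{-1},\qquad K_{ij}=a\Gamma(x_i,x_j),\qquad b=\frac{m^2}{m^2+\kappa},
\]
so that $\sum_jK_{ij}+b=1$.

The idea is to choose the times at which the impurities are passed, and to solve for the phases. Given real numbers $t_i$, replace $\lfloor u_{x_i}-\gamma_i\rfloor$ in (\ref{eom}) by $\lfloor(t-t_i)/T\rfloor$. The equation becomes linear. Its solution of linear growth is $u_x(t)=U_x(t)+a\sum_i\Gamma(x,x_i)\gamma_i$, where $U$ depends on the $t_i$ but not on the phases. With $q_s=e^{-s(A+\kappa)}$, its velocity is
\begin{align}
\dot u_x(t)&={\cal B}_x(t)+\sum_i{\cal K}(x,x_i;t-t_i),\label{velocity}\\
{\cal B}_x(t)&=\sum_y\int_0^\infty ds\,q_s(x,y)\dot f_y(t-s),\qquad
{\cal K}(x,y;t)=a\!\!\sum_{l\in\mathbb Z:\,t+lT>0}\!\!q_{t+lT}(x,y).\nonumber
\end{align}
Over one period ${\cal B}$ integrates to $b$ and ${\cal K}$ to $a\Gamma$. Hence $u$ is strictly increasing and advances by $1$ per period. It solves the original equation if $u_{x_j}(t_j)=\gamma_j$ for all $j$, that is, if
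\begin{equation}\label{phases}
[(1-K)\gamma]_j=U_{x_j}(t_j).
\end{equation}
This defines a Lipschitz map from times to phases. Increasing $t_i$ by $T$ increases $\gamma_i$ by $1$ and changes nothing else. We therefore have a map between tori of degree one, which is onto.

The Jacobian matrix of the right side of (\ref{phases}) has off-diagonal entries $-{\cal K}(x_j,x_i;t_j-t_i)$ and row sums ${\cal B}_{x_j}(t_j)$. By the matrix-tree theorem the Jacobian of the map is
\begin{equation}\label{jacobian}
J=\frac1{\det(1-K)}\sum_{\rm forests}\ \prod_{j\to i}{\cal K}(x_j,x_i;t_j-t_i)\prod_{{\rm roots}\ j}{\cal B}_{x_j}(t_j)\;>0 .
\end{equation}
The sum runs over rooted spanning forests on the set of impurities. Integrating over the times, leaves first, turns the sum into $\sum\prod K_{ji}\prod b=\det(1-K)$. So $\int J=1$. By the area formula this integral is the mean number of preimages of a phase vector. Since the map is onto, almost every phase vector has exactly one preimage. For uniform phases the passage times thus have density $J$.

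By (\ref{velocity}), multiplying $J$ by $\dot u_y(\theta)$ adds to the forest one leaf, at position $y$ and time $\theta$. Each factor $q_s$ is a sum over pieces of walk of duration $s$. Consequently the left side of (\ref{main1}) is the law of the times of $n$ leaves in a random forest of weight $\prod K_{ji}\prod b$. Its edges carry independent pieces of walk, and times add up along the edges. By Wilson's theorem \cite{wilson96}, the branches of these leaves are generated by loop-erasing the Markov chain $K$. This chain is our killed walker, marked at rate $\kappa$, each mark naming a uniformly chosen impurity of the current site. Erasure or merging occurs when a mark repeats a retained one.

Now let $M\to\infty$ with the walks fixed. Each impurity is marked at rate $a$ while its site is occupied. Pairs of instants carrying the same mark therefore converge to a Poisson process of intensity $Ma^2=g$ on pairs of instants spent at the same site. Triple coincidences have probability $O(Ma^3)\to0$. The limit is the process on the right side of (\ref{main1}).

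For the left side we need uniqueness, which follows from Middleton's comparison argument \cite{middleton}. Let $u,u'$ be sliding states for the same continuous force. Let $s$ be the least number such that $u(t+s')\ge u'(t)$ at all sites and times, for all $s'\ge s$. By periodicity $u_x(t+s)=u'_x(t)$ at some $(x,t)$. There the velocities and pinning forces agree, while $A$ applied to the difference is nonpositive. Equation (\ref{eom}) gives $f_x(t+s)\le f_x(t)$, so $s\le0$. Thus $u\ge u'$, and by symmetry $u=u'$.

By Donsker's theorem for empirical processes, we can couple the forces so that $F^M\to F$ uniformly, almost surely. The solutions found above differ from the disorder-free one by at most $\sup|F^M|/m^2$, so they are uniformly Lipschitz. Every limit point is a sliding state for $F$. Hence that state exists and the solutions converge to it uniformly. The probability measures $\dot u_y(t)\,dt$ on one period then converge weakly, which proves (\ref{main1}).

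We next compute the weight of $k$ paths that do not merge, which we call legs. At finite $M$ they carry disjoint sequences of distinct marks, $N_x$ in total at site $x$. Summing over the rest of the forest gives the principal minor of $1-K$ on the unused impurities. Divided by $\det(1-K)$, this minor equals $\det(A+aN)/\det A$, where $N$ is viewed as a diagonal matrix. Relative to free killed walks, legs with total local time $L$ therefore have weight
\[
\E\Big[\prod_x\prod_{i<N_x}\Big(1-\frac iM\Big)\frac{\det(A+aN)}{\det A}\Big],
\]
with independent Poisson variables $N_x$ of mean $\kappa L_x$. By multilinearity this is at most $\det(A+gL)/\det A$, a bound which permits dominated convergence. As $M\to\infty$ the weight tends to
\begin{equation}\label{rho}
\rho(L)=e^{-\frac g2\sum_xL_x^2}\;\frac{\det(A+gL)}{\det A}=\big\langle D\,e^{-\sum_xV_xL_x}\big\rangle .
\end{equation}
Here the $V_x$ are independent centered imaginary Gaussian variables with $\langle V_x^2\rangle=-g$, and $D=\det(A+V)/\det A$. This is the weight of lines in the $N=-2$ theory \cite{wf}.

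Put $G=(A+V)^{-1}$ and $h_x=m^2\sum_yG(x,y)$. By the Feynman--Kac formula, legs from $y_1,\dots,y_k$ to the origin have total weight
\begin{equation}\label{bracket}
[y_1,\dots,y_k]=\big\langle D\,G(y_1,0)\cdots G(y_k,0)\big\rangle>0 .
\end{equation}
An entry $*$ will denote a leg whose starting point is summed with weight $m^2$, that is, a factor $h_0$. Reversed, it is a walker from $0$ that reaches its own root. Thus $W_k=[*^k]$ and $[*]=1$. Cutting a single path at one of its instants gives $\E\tau=\sum_x\langle DG(0,x)h_x\rangle$. By translation invariance this is $W_2/m^2$, so $\eta_m=W_2$.

Three identities follow from Gaussian integration by parts. Write $\partial_x=\partial/\partial V_x$. Then $\langle V_x\Psi\rangle=-g\langle\partial_x\Psi\rangle$ and $\partial_g\langle\Psi\rangle=-\frac12\sum_x\langle\partial_x^2\Psi\rangle$. Moreover $\partial_xh_y=-G(y,x)h_x$. The cofactor $DG(y,x)$ does not contain $V_x$, while $D$ and $Dh_y$ are affine in $V_x$. We obtain
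\begin{align}
1-\langle Dh_yh_{y'}\rangle&=g\sum_x\langle D\,G(y,x)G(y',x)\,h_x\rangle,\label{id1}\\
\partial_g\langle Dh_yh_{y'}\rangle&=-\sum_x\langle D\,G(y,x)G(y',x)\,h_x^2\rangle,\label{id2}\\
kg\,[0,0,*^k]&=W_k-\alpha\,[0,*^k]+\sum_{x\sim0}[x,*^k].\label{id3}
\end{align}
For (\ref{id1}) use $1-h_{y'}=\sum_xG(y',x)V_x$. For (\ref{id2}) use $\partial_x^2(Dh_yh_{y'})=2D\,\partial_xh_y\,\partial_xh_{y'}$. For (\ref{id3}) multiply the $(0,0)$ entry of $(A+V)G=1$ by $Dh_0^k$; the last sum runs over the neighbors of $0$.

The left side of (\ref{id1}) is the probability that walkers from $y$ and $y'$ merge. As $T\to\infty$, Eq.~(\ref{main1}) with $n=2$ shows that the covariance in (\ref{Deltam}) is $w(1-w)$ times this probability. Summing (\ref{id1}) over one starting point completes the proof of (\ref{couplings}).

To prove (\ref{main2}) we need a correlation inequality. For every list $S$ of legs that contains a $*$,
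\begin{equation}\label{rayleigh}
[S,*]\le W_2\,[S].
\end{equation}
We derive it from a product of two spanning-tree polynomials. Cai \cite{cai} used such a product, together with complete log-concavity, to bound the probability of a branch point. We use the stronger property of stability.

Take $M$ finite. Join the impurities to each other with conductances $c_{ij}=K_{ij}$, and to a ground vertex with conductance $b$. Put $\mu_i=\Gamma(x_i,0)$, and define
\begin{equation}\label{P}
P(\nu)=\sum_{\cal F}\ \prod_{e\in\cal F}c_e\ \prod_{C}\Big(\sum_{i\in C}\nu_i\Big)\Big(\sum_{i\in C}\mu_i\Big).
\end{equation}
The sum is over spanning forests, and $C$ runs over the trees not containing the ground. In each such tree the two chosen vertices are joined by a unique path. Hence the derivative of $P/P(0)$ at $\nu=0$, in the $k$ directions $\nu^{y_c}_i=a\Gamma(y_c,x_i)$, is the weight of $k$ legs which each carry at least one mark. A leg without marks costs a factor $O(1/\kappa)$. These derivatives therefore converge to (\ref{bracket}).

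A polynomial is called stable if it has no zero when all its variables have positive imaginary part. Stability is preserved, unless the result vanishes identically, by differentiating in a positive direction, by giving a variable a real value, and by the operator $1-\partial_X\partial_{X'}$ acting on two of the variables \cite{liebsokal,wagner}. Let $Q(X,\nu)$ be the determinant of the grounded Laplacian with edge weights $X_e$, plus the diagonal matrix $\nu$. It is stable, because this matrix has a positive definite imaginary part. By the matrix-tree theorem,
\[
\prod_e\big(1-\partial_{X_e}\partial_{X'_e}\big)\,Q(X,\nu)\,Q(cX',\mu)\Big|_{X=X'=0}=\pm P(-\nu).
\]
Indeed each forest acquires a sign $-1$ per edge, and its number of edges is the number of impurities minus its degree in $\nu$. As $P$ has real coefficients, it is stable.

Let $\Pi$ be an iterated derivative of $P$ in positive directions, with $\Pi(0)>0$. Let $\partial,\partial'$ be derivatives along two further positive vectors $\nu,\nu'$. By stability, $\zeta\mapsto(\partial'\Pi/\Pi)(\zeta\nu)$ maps the upper half-plane into the closed lower one. It is real on the real axis, so its derivative at $0$ is nonpositive. This says that $\Pi\,\partial\partial'\Pi\le\partial\Pi\,\partial'\Pi$ at the origin. Letting $M\to\infty$, we find that $[S,*]/[S]$ cannot increase when a leg is added to $S$. For $S=(*)$ the ratio is $W_2$, and (\ref{rayleigh}) follows.

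We can now control the dependence on $g$. Set $\Lambda=[0,*]$ and $\Sigma=\sum_{x\sim0}[x,*]$. At $y=y'=0$, and after a translation, (\ref{id1}) and (\ref{id2}) read
\[
1-W_2=g\sum_x[x,x,*],\qquad-\partial_gW_2=\sum_x[x,x,*,*].
\]
We eliminate the terms $x=0$ by means of (\ref{id3}) with $k=1$ and $k=2$:
\begin{align}
g\sum_{x\ne0}[x,x,*]&=\alpha\Lambda-\Sigma-W_2,\label{a1}\\
-2g\,\partial_gW_2-W_2&=-\alpha[0,*,*]+\sum_{x\sim0}[x,*,*]+2g\sum_{x\ne0}[x,x,*,*].\label{a2}
\end{align}
By (\ref{rayleigh}) the right side of (\ref{a2}) is at least $-\alpha\Lambda W_2$. By (\ref{rayleigh}) and (\ref{a1}) it is at most $W_2(2\alpha\Lambda-\Sigma-2W_2)\le2\alpha\Lambda W_2$. For a single walker started at $0$ we have $\Lambda=\E L_0$ and $[0,0,*]=\frac12\E L_0^2$. Since $g[0,0,*]\le1$, it follows that $\Lambda\le\sqrt{2/g}$. Therefore
\begin{equation}\label{diffineq}
-\frac\alpha2\sqrt{\frac2g}\;\le\;-g\,\partial_g\ln\big(\sqrt g\,W_2\big)\;\le\;\alpha\sqrt{\frac2g}\,.
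\end{equation}
Both bounds are integrable against $dg/g$ at infinity, and neither involves the volume.

It remains to find the limit $g\to\infty$ on a fixed torus. Rescale every holding time by $g^{-1/2}$ in (\ref{rho}). A path with $n$ holding intervals on $n'$ distinct sites then has weight $O(g^{(n'-n)/2})$, so only self-avoiding paths survive. The Gaussian factor in (\ref{rho}) justifies passing to the limit in the sum over paths. A self-avoiding path gets the weight $m^2/\det A$ times the minor of $A$ on the sites it avoids, which is the law of the ordinary LERW. Its rescaled holding times become independent, with density $l\,e^{-l^2/2}$ and mean $\sqrt{\pi/2}$. Thus $\sqrt{2g/\pi}\;\E\tau\to\E\ell$. Integrating (\ref{diffineq}) from $g$ to infinity proves (\ref{main2}).

We now deduce (\ref{exponents}). At fixed $m$ the walks are killed, so $\E\tau$ and $\E\ell$ converge to their values on $\mathbb Z^d$. For $d=2,3$ we use the following known fact \cite{bm,shiraishi,achs}. For each $\delta>0$, the number of steps that the infinite LERW takes to reach distance $r$ lies between $r^{z-\delta}$ and $r^{z+\delta}$, except with a probability that decays faster than any power of $r$.

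The killed LERW is a branch of the massive spanning forest. The edges of this forest form a determinantal process with kernel $\nabla A^{-1}\nabla^{\mathsf T}$. This kernel commutes with that of the UST and is bounded by it, so the forest can be coupled to lie inside the UST \cite{lyons}; see also \cite{cai}. The killed LERW is then the UST path from $0$ to its end point $x$. That path consists of initial pieces of the two infinite LERWs leaving $0$ and $x$. It stays within distance $m^{-1-\delta}$ of the origin, except with a probability smaller than any power of $m$. Also $|x|\ge m^{-1+\delta}$ with probability tending to one, and then one of the two pieces covers at least half this distance. A union bound over $x$ gives $\E\ell=m^{-z+o(1)}$. The exceptional events do not contribute, since $\E\ell^2=O(m^{-4})$.

In $d=4$, step $j$ of an infinite walk survives with probability $\asymp(\ln j)^{-1/3}$ \cite{lawler95}. Stopping the walk at step $n$ can save step $j$ only if the walk after $n$ would have met the walk before $j$. This has probability $O\big(\ln\frac{2n}{n-j}/\ln n\big)$ \cite[Prop.~2.1]{lsw}, which sums over $j<n$ to $O(n/\ln n)$. Hence $\E\ell\asymp m^{-2}(\ln\frac1m)^{-1/3}$, and (\ref{exponents}) follows from (\ref{main2}).

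We turn to (\ref{main3}), which we prove for the force (\ref{saw}) at any fixed $M$, with the corresponding $W_k$. We use the quasi-static protocol, in which $u(w)$ is the smallest solution of $Au=m^2w+F^M(u)$. Let $s_j\in(0,1]$ be the distance from $u_{x_j}(0)$ to the next jump of impurity $j$. The static equation gives $s=(1-K)(\gamma+n)+{\rm const}$, with $n_j=\lfloor u_{x_j}(0)-\gamma_j\rfloor$. So $s$ determines the phases, and it has constant density $1/\det(1-K)$ on its range.

As $w$ goes from $0$ to $1$, each impurity fires once. Impurity $j$ becomes unstable when $bw+\sum_{i\,{\rm fired}}K_{ji}$ reaches $s_j$. As in the burning algorithm \cite{md,gabrielov}, fire the unstable impurities one at a time, with a fixed priority. Call $i$ the parent of $j$ if the firing of $i$ makes $j$ unstable. Call $j$ a root with label $w$ if the drive does so. The forest and the labels fix the firing order. They therefore confine each $s_j$ to an interval of length $K_{ji}$, or $b\,dw$ for a root. These cells have total volume $\det(1-K)$, so they fill the range of $s$. Thus the forest has the same law as before. The labels $w_C$ of its trees are independent and uniform, as are the positions of the $s_j$ in their intervals. With $K(x,C)=a\sum_{i\in C}\Gamma(x,x_i)$,
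\begin{equation}\label{Z}
Z_x(w):=u_x(w)-u_x(0)=bw+\sum_CK(x,C)\,\mathbf 1_{w_C\le w}.
\end{equation}

Now add forces $\lambda\varphi_x(u)$ with $\lambda>0$ small. The $\varphi_x$ are independent uniform translates of a periodic Lipschitz function with values in $[0,1]$. Call their covariance $\delta\Delta$. Choosing suitably scaled periodic Bernoulli polynomials gives every even degree $p\ge4$. Let $\xi(w)$ be the resulting change of $u(w)$. By comparison, $0\le\xi(w)\le u(w+\lambda')-u(w)$ with $\lambda'=\lambda/m^2$.

Hence $\xi(0)$ depends only on the trees with labels in $(0,\lambda']$, on their $s_j$, and on the functions $\varphi_x(u_x(0)+\cdot)$. These functions are independent of the phases. Given these data and the forest, the other labels are uniform in $(\lambda',1)$. By (\ref{Z}), $\overline{\xi_y(0)Z_{y'}(w)}$ is affine in $w$ for $\lambda'<w<1-\lambda'$. By stationarity in $w$, so is $\overline{\xi_y(w)Z_{y'}(w)}=\overline{\xi_y(0)[1-Z_{y'}(1-w)]}$. Up to an affine function, the change of $\Delta_m(w)$ is therefore exactly
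\begin{equation}\label{cross}
m^4\sum_y\overline{\xi_0(0)\,\xi_y(w)} .
\end{equation}

We need (\ref{cross}) to order $\lambda^2$. Put $\psi_x=\lambda\varphi_x(u_x(0))$. If no impurity fires, then $\xi(0)=\Gamma\psi+O(\lambda^2)$. A tree $C$ with root $j$ fires when $bw_C\le(\Gamma\psi)_{x_j}$, and then $\xi_y(0)=K(y,C)+O(\lambda)$. This description can fail in three ways:
\begin{itemize}
\item two labels lie in the window $(0,\lambda']$;
\item a non-root $s_i$ of a tree in the window is within $O(\lambda)$ of an end of its interval;
\item the root condition is within $O(\lambda^2)$ of equality.
\end{itemize}
Each has probability $O(\lambda^2)$, and the same description holds at $w$. The labels are independent, so given a failure in one window, the shift in the other still has mean $O(\lambda)$. Failures thus contribute $O(\lambda^3)$ to (\ref{cross}).

To leading order, then, the root weight $b$ of the firing tree is replaced by $\sum_x\Gamma(x_j,x)\psi_x$. In other words, $\xi_y(0)$ is represented by a leg from $y$ that ends at some $x$ with weight $\psi_x$; the term $\Gamma\psi$ is the leg without marks. The second factor in (\ref{cross}) gives a second leg, disjoint from the first, ending at some $x'$ with weight $\lambda\varphi_{x'}(u_{x'}(0)+Z_{x'}(w))$. Averaging over $\varphi$ produces $\lambda^2\delta_{xx'}\,\delta\Delta(Z_x(w))$ plus a constant. By translation invariance, (\ref{cross}) becomes, up to a constant, $\lambda^2$ times the sum of $\delta\Delta(Z_0(w))$ over forests with two legs $*$. The tree of the first leg is counted in (\ref{Z}) and that of the second is not.

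By (\ref{Z}), $Z_0(w)$ is the probability that one more walker from $0$ reaches a label at most $w$. A walker killed before its first mark draws a fresh label. So $Z_0(w)^p$ is represented by $p$ further walkers. If they reach $q$ new roots, the average over labels is $w^q$, or zero if one of them joins the second leg. For $q=p$ all $p+2$ legs are disjoint, and their weight is $W_{p+2}$. For general $q$, choosing $q$ walkers with different new roots bounds the weight by $\binom pqW_{q+2}$. This proves (\ref{main3}).

As $M\to\infty$ the $W_k$ converge to those of the Gaussian model. We have not shown that this limit commutes with the variation in $\lambda$. For $p=2$ the Gaussian variation can be computed directly: (\ref{id1}) and (\ref{id2}) give $\partial_g(gW_3)=W_4$, in agreement with (\ref{main3}).

Relative to the renormalized parabola (\ref{couplings}), a term $w^q$ in (\ref{main3}) is of size at most a constant times $W_{q+2}/W_3$. By (\ref{rayleigh}) this ratio is at most $W_2^{\,q-1}$. For $q\ge2$ and $d=2,3,4$ it tends to zero with $m$, by (\ref{exponents}). In this sense the parabola is linearly stable against all polynomial perturbations, with no appeal to an expansion in $\varepsilon=4-d$.

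That expansion provides an independent check, which is not part of the proofs. By (\ref{bracket}), $W_k$ is an insertion of the traceless symmetric operator of rank $k$ in the $N=-2$ theory. Its known anomalous dimension \cite{wz,bp} gives $W_k\sim m^{\sigma_k}$ with
\[
\sigma_k=\frac{k(k-1)}6\,\varepsilon-\frac{k(k-1)(k-3)}{18}\,\varepsilon^2+O(\varepsilon^3).
\]
Then $z=2-\sigma_2=2-\frac\varepsilon3-\frac{\varepsilon^2}9$ and $\sigma_3=\varepsilon$ to this order. For a perturbation of degree $2n+2$, Eq.~(\ref{main3}) yields the exponent
\begin{equation}\label{spectrum}
\omega_n=\sigma_{2n+4}-\sigma_3=\frac{(n+3)(2n+1)}3\,\varepsilon-\frac{(n+2)(2n+1)(2n+3)}9\,\varepsilon^2+O(\varepsilon^3).
\end{equation}
For every $n$ this is the spectrum extracted from the two-loop FRG equation in \cite{flw}. Within the $\varepsilon$ expansion, the first equality in (\ref{spectrum}) extends that spectrum to six loops through the result of \cite{bp}.

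In summary, the CDW with correlator (\ref{parabola}) is exactly a system of weakly loop-erased walks, and its relaxation time is the length of the ordinary LERW up to constants. The friction, the disorder strength and the stability eigenvalues of the FRG are the probabilities $W_2$, $W_3$ and $W_4,W_6,\dots$ that branches of the forest stay apart. Two questions remain open. One is universality beyond first order, for an arbitrary periodic correlator. The other is the subleading logarithm in $d=4$ for the CDW itself, which the constant factors in (\ref{main2}) do not resolve.

\end{document}
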